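\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\frat}{Frat}
\newcommand{\sym}{\mathrm{S}}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\psu}{\mathrm{PSU}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\gu}{\mathrm{GU}}
\newcommand{\orth}{\mathrm{O}}
\newcommand{\rem}{\mathrm{m}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Interchangeable elements in generating sets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
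Let $\psi(G)$ be the least integer $r$ such that any two elements of the finite group $G$ which are interchangeable in all generating $r$-tuples are interchangeable in all generating sets. Cameron, Lucchini and Roney-Dougal proved that $d(G)\le\psi(G)\le d(G)+5$, where $d(G)$ is the minimum number of generators of $G$, and asked whether $\psi(G)\le d(G)+1$.

We prove that $\psi(G)\le\max\{d(G)+1,4\}$. Their question therefore has a positive answer whenever $d(G)\ne2$, and for $d(G)=2$ only the value $4$ remains to be excluded. When $d(G)\ge4$ we determine $\psi(G)$ exactly: it equals $d(G)$ if every proper quotient of $G/\frat(G)$ needs fewer generators than $G$, and $d(G)+1$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Two vectors can replace one another in every spanning set of a vector space exactly when they span the same subspace, and it is enough to test this on bases. Two elements $x$ and $y$ of a finite group $G$ can replace one another in every generating set exactly when they lie in the same maximal subgroups; we then write $x\equiv_\rem y$. It is much less clear which generating sets have to be tested.

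Cameron, Lucchini and Roney-Dougal \cite{CLR} made this question precise. Write $x\equiv_\rem^{(r)}y$ if, for all $z_1,\dots,z_{r-1}\in G$,
\[
\langle x,z_1,\dots,z_{r-1}\rangle=G\iff\langle y,z_1,\dots,z_{r-1}\rangle=G,
\]
and let $\psi(G)$ be the least $r$ for which this relation is $\equiv_\rem$. They showed that $d(G)\le\psi(G)\le d(G)+5$, with upper bounds of $5$ for simple groups and $7$ for almost simple groups. For soluble groups they proved that $\psi(G)\le d(G)+1$ and decided when equality holds. They asked in \cite[Problem 2.7]{CLR} whether $\psi(G)\le d(G)+1$ for all finite groups.

Their general bound rests on the work of Burness, Liebeck and Shalev \cite{BLS} on the number of generators of a maximal subgroup. Lucchini, Marion and Tracey \cite{LMT} have since shown that a maximal subgroup of an almost simple group needs at most five generators, and sometimes needs five; see also the correction by Medina Capilla \cite{MC}. Inserted into the argument of \cite{CLR}, this gives $\psi(G)\le6$ for almost simple $G$. The invariant $\psi$ was also studied by Acciarri and Lucchini \cite{AL}, and generating sets with many elements in a given maximal subgroup by Lucchini and Medina Capilla \cite{LMC}. We know of no earlier improvement to the bound $d(G)+5$.

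Our main result, Theorem~\ref{thm:main}, is that
\[
\psi(G)\le\max\{d(G)+1,\,4\}
\]
for every finite group $G$. This is best possible when $d(G)\ge3$, and answers the question for all groups with $d(G)\ne2$. It also gives $\psi(G)\le 4$ for all almost simple groups. In Theorem~\ref{thm:exact} we find the exact value of $\psi(G)$ when $d(G)\ge4$, which extends the soluble classification of \cite{CLR} to all such groups.

For $2$-generator groups we fall short by one: we prove that $\psi(G)\le4$, and we do not know whether $4$ occurs. We show that it can occur only if $G$ has a quotient whose socle is a product of at most four nonabelian simple groups.

Since maximal subgroups may need too many generators, we do not try to generate them. Instead we look inside a maximal subgroup $M$ for a subgroup $H$ with few generators whose overgroups we can control. If the primitive quotient associated with $M$ is not almost simple, then $H$ can be chosen to lie in no other maximal subgroup. In the almost simple case we only arrange that $H$ contains $O^2(M)$. An extremal argument, Lemma~\ref{lem:isolate}, then makes it unnecessary to find the other overgroups of $H$. The proofs depend on the classification of finite simple groups.

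In Section~\ref{sec:sat} we prove this lemma and collect the results on generation that we need. Section~\ref{sec:prim} deals with primitive groups that are not almost simple, and Section~\ref{sec:as} with almost simple groups. The results on $\psi(G)$ are deduced in Section~\ref{sec:psi}.

\section{Saturated subgroups}\label{sec:sat}

\subsection{Definitions and elementary results}

All groups other than free groups are finite, and \emph{$r$-generated} means generated by at most $r$ elements. For $X\subseteq G$, let $d_X(G)$ be the least number of elements that generate $G$ together with $X$.

\begin{defn}
A subgroup of $G$ is \emph{$r$-saturated} if it is a union of $\equiv_\rem^{(r+1)}$-classes.
\end{defn}

Thus $\psi(G)\le r+1$ if and only if every maximal subgroup of $G$ is $r$-saturated. We shall often use Gasch\"utz's lemma, in the following form.

\begin{lemma}[see {\cite[Lemma 2.11]{CLR}}]\label{lem:gasch}
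Let $X\subseteq G$ and $N\trianglelefteq G$, and suppose that $\langle X,g_1,\dots,g_r\rangle N=G$. If $r\ge d_X(G)$, then $\langle X,g_1n_1,\dots,g_rn_r\rangle=G$ for some $n_1,\dots,n_r\in N$.
\end{lemma}

\begin{lemma}\label{lem:quot}
Let $N\trianglelefteq G$, and suppose that $d_{\{x\}}(G)$ and $d_{\{y\}}(G)$ are at most $r$. If $x\equiv_\rem^{(r+1)}y$ in $G$, then $xN\equiv_\rem^{(r+1)}yN$ in $G/N$.
\end{lemma}

\begin{proof}
If $\langle x,z_1,\dots,z_r\rangle N=G$, then by Lemma~\ref{lem:gasch} we may change the $z_i$ modulo $N$ so that they generate $G$ with $x$, and hence with $y$. The converse is symmetric.
\end{proof}

The next lemma deduces that one maximal subgroup is saturated from the saturation of others.

\begin{lemma}\label{lem:isolate}
Let $M$ be a maximal subgroup of $G$, and let $H$ be an $r$-generated subgroup of $M$. Suppose that every maximal subgroup $L\ne M$ of $G$ containing $H$ is core-free and $r$-saturated, and satisfies $N_M(L\cap M)\ne L\cap M$. Then $M$ is $r$-saturated. In particular, this holds if there is no such $L$.
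\end{lemma}

\begin{proof}
Suppose that $x\equiv_\rem^{(r+1)}y$, with $y\in M$ and $x\notin M$. Since $\langle y,H\rangle\ne G$, the group $\langle x,H\rangle$ lies in a maximal subgroup other than $M$. This subgroup is $r$-saturated, so it contains $y$.

Among the maximal subgroups $L\ne M$ containing $H$ and $y$, choose one with $D=L\cap M$ as large as possible. Let $C$ be the intersection of all maximal subgroups other than $M$ that contain $D$. They are all $r$-saturated, so $x\in C$. They are permuted by $N_M(D)$, so $N_M(D)$ normalises $C$. Since $1\ne C\le L$ and $L$ is core-free, $N_G(C)$ lies in a maximal subgroup $L^*$. Now $L^*\ne M$ because $x\in L^*$, and $L^*\cap M\ge N_M(D)>D$. This contradicts the choice of $L$.
\end{proof}

\subsection{Numbers of generators}

The following is a standard consequence of the theory of crowns \cite{DVL,DL,LM}; see \cite[Section 2]{LMT} and, for the constant five, \cite[Section 2]{MC}. Modules are always finite, over a field of prime order.

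\begin{lemma}\label{lem:crown}
Let $X$ be a group and let $r\ge2$.
\begin{enumerate}
\item[(1)] Let $D$ be a nonabelian minimal normal subgroup of $X$ with $d(X/D)\le r$. If at most five factors of a chief series of $X$ are isomorphic to $D$, then $d(X)\le r$.
\item[(2)] If $X$ has at most five nonabelian chief factors, and $|Z^1(X,V)|\le|V|^r$ for every irreducible $X$-module $V$, then $d(X)\le r$.
\end{enumerate}
\end{lemma}

When applying (1), we use the fact that a subgroup of $\sym_k$ has fewer than $k$ nonabelian composition factors, since $2^k$ does not divide $k!$.

We also need information on almost simple groups. The Aschbacher classes $\cC_1,\dots,\cC_8$ of geometric subgroups are as defined in \cite{KL}.

\begin{theorem}[\cite{BLS,LMT,MC}]\label{thm:lmt}
Let $M$ be a core-free maximal subgroup of an almost simple group $G$ with socle $T$. Then $d(M)\le5$, and $M$ has at most three nonabelian chief factors. If $d(M)\ge4$, then one of the following holds.
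\begin{enumerate}
\item[(1)] $T$ is alternating and $M$ is of diagonal type.
\item[(2)] $T$ is classical and $M$ is in $\cC_2$ or $\cC_7$.
\item[(3)] $T$ is classical in odd characteristic, $G$ involves no triality automorphism, and $M$ is geometric.
\end{enumerate}
\end{theorem}

The statement on chief factors is \cite[Lemma 8.2]{BLS}, and the rest is a deliberately coarse form of \cite[Theorem 1]{LMT}. Medina Capilla \cite{MC} found a gap in the treatment there of $\cC_2$ and $\cC_7$, and confirmed the bound of five. We shall use no list of the groups occurring in (2) and (3).

\section{Primitive groups that are not almost simple}\label{sec:prim}

In this section we prove the following.

\begin{theorem}\label{thm:prim}
Let $G$ be a primitive group with point stabiliser $M$ and minimal normal subgroup $N$, and let $r\ge\max\{2,d(G/N)\}$. If $M\cap N\ne1$, so that $N$ is the socle of $G$ and is a product of $k$ nonabelian simple groups, assume that $k\ge2$ and that $r\ge3$ or $k\ge5$. Then $M$ has an $r$-generated subgroup that lies in no other maximal subgroup of $G$.
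\end{theorem}

If $M\cap N=1$, then $M\cong G/N$ is itself $r$-generated. So assume that $M\cap N\ne1$, and write $N=T_1\times\dots\times T_k$ with $T_i\cong T$. For $H\le G$ and $B\subseteq\{1,\dots,k\}$, let $H_B$ be the setwise stabiliser of $B$. Let $H_1=N_H(T_1)$, and let $\pi(H)\le\Aut(T_1)$ be the group induced by $H_1$.

By the O'Nan--Scott theorem (see \cite[Section 1.1]{BBE}), a maximal supplement $L$ to $N$ with $L\cap N\ne1$ is of one of two types.
\begin{enumerate}
\item[(1)] \emph{Diagonal type}: $L\cap N=\prod_BD_B$, where $B$ runs over a system of minimal blocks of size greater than $1$, and $D_B$ is a full diagonal subgroup of $\prod_{i\in B}T_i$.
\item[(2)] \emph{Product type}: $\pi(L)$ is a core-free maximal subgroup of $\pi(G)$, and $L\cap N$ is the product of the $L$-conjugates of $\pi(L)\cap T_1$.
\end{enumerate}

\subsection{Diagonal type}

\begin{lemma}\label{lem:diag}
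Theorem~\ref{thm:prim} holds if $M$ is of diagonal type.
\end{lemma}

\begin{proof}
We may assume that $d(M)>r$. The group $D=M\cap N\cong T^\ell$ is minimal normal in $M$, and $d(M/D)\le r$. Let $C=C_M(D)$. As $M/DC$ embeds in $\Out(T)\wr\sym_\ell$, none of its chief factors is isomorphic to $D$. So Lemma~\ref{lem:crown}(1) shows both that $d(M/C)\le r$ and that $|C|\ge|D|^5$.

By Lemma~\ref{lem:gasch} there is an $r$-generated subgroup $H$ with $HD=HC=M$. Every subgroup between $H$ and $M$ meets $D$ in a normal subgroup of $M$. Hence $H\cap D=1$ and $H$ is maximal in $M$. The group $C_0=H\cap C$ is normal in $M$ and has index $|D|$ in $C$, so $|C_0|>|D|$.

The group $C$ fixes every block, and an element of $C$ that fixes the point $i$ centralises $T_i$. So $C$ is faithful on $\{1,\dots,k\}$. The blocks are minimal, so $C_0$ is transitive on each of them, and therefore $C_N(C_0)=D$. Let $B$ be the block containing $1$. Since $HC=M$, the group $H_B=C_0H_1$ induces all inner automorphisms of $D_B$. Thus $\pi(H)\ge T_1$.

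Suppose that $H$ lies in a maximal subgroup $L\ne M$. Then $L$ is of diagonal type. Let $D^*=L\cap N$, and let $B^*$ be the block for $L$ containing $1$. As $L\cap M=H$, we have $D^*\cap D=1$. If the stabiliser of $B^*$ in $C_0$ centralised $D^*_{B^*}$, then the product of the distinct $C_0$-conjugates of a nontrivial element of $D^*_{B^*}$ would lie in $D^*\cap C_N(C_0)=1$. So it does not. However, $C_0\cap G_1$ centralises $T_1$, and hence $D^*_{B^*}$. It follows that $B\cap B^*\ne\{1\}$, and so $B^*=B$.

The kernel $C_1$ of the action of $C_0$ on $D^*_B$ is normal in $H_B$, contains $C_0\cap G_1$, and is not $C_0$. So it is intransitive on $B$, and hence trivial on $B$. Thus $C_0/C_1$ is a regular normal subgroup of the primitive group induced on $B$, and is characteristically simple. It is also a nontrivial normal subgroup of the almost simple group induced by $H_B$ on $D^*_B$. So $C_0$ induces a copy of $T$ on each block, and $|C_0|\le|T|^\ell=|D|$. This is a contradiction.
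\end{proof}

\subsection{Product type}

Let $H=\langle a_1,\dots,a_r\rangle$ be a supplement to $N$. The free group $F$ on $x_1,\dots,x_r$ acts on $N$ via $x_i\mapsto a_i$. The stabiliser $F_1$ of $T_1$ is free of rank
\[
n=k(r-1)+1,
\]
and its action on $T_1$ gives an epimorphism $\theta:F_1\to\pi(H)$. If $\pi(H)$ normalises $Y\le T_1$, we write $Y^k$ for the product of the $H$-conjugates of $Y$. The technique of adjusting generators one coordinate at a time goes back at least to Lucchini and Menegazzo \cite{LM}.

\begin{lemma}\label{lem:schreier}
If a homomorphism $\theta^*:F_1\to\pi(H)Y$ agrees with $\theta$ modulo $Y$, then multiplying the $a_i$ by suitable elements of $Y^k$ replaces $\theta$ by $\theta^*$. In particular, if $d(\pi(H)Y)\le n$, then there is an $r$-generated subgroup $H^*$ with $H^*Y^k=HY^k$ and $\pi(H^*)=\pi(H)Y$.
\end{lemma}

\begin{proof}
Take a Schreier transversal $t_1=1,t_2,\dots,t_k$ for $F_1$, where $t_j$ maps $T_1$ to $T_j$, and use it to embed $G$ in $\Aut(T_1)\wr\sym_k$. If $a_i$ induces the permutation $\sigma_i$, then its $j$th coordinate is $\theta(t_jx_it_{j\sigma_i}^{-1})$. Of these $kr$ words, $k-1$ are trivial and the other $n$ form a basis of $F_1$. The coordinates belonging to the basis can be changed independently by elements of $Y$, which proves the first claim. The second follows from Lemma~\ref{lem:gasch}.
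\end{proof}

Now let $M$ be of product type, and put $P=\pi(M)$ and $K=P\cap T_1$. Our hypotheses give $n\ge5\ge d(P)$. So by Lemma~\ref{lem:schreier} there are $r$-generated supplements $H\le M$ to $N$ with $\pi(H)=P$. The only maximal subgroup of product type containing such an $H$ is $HK^k=M$, and $H$ is not a maximal complement to $N$. The next two lemmas therefore complete the proof of Theorem~\ref{thm:prim}.

\begin{lemma}
If $P$ is insoluble, then $H$ can be chosen to lie in no maximal subgroup of diagonal type.
\end{lemma}

\begin{proof}
Let $W\le K$ be the last term of the derived series of $P$, and let $W_0$ be the intersection of the maximal normal subgroups of $W$. By Theorem~\ref{thm:lmt}, the section $W^k/W_0^k$ contains at most three chief factors of $HW^k$, each a product of at least $k$ simple groups. The group $HW^k/W^k$ has fewer than $k$ nonabelian composition factors. So $HW^k/W_0^k$ is $r$-generated, by Lemma~\ref{lem:crown}(1). By Lemma~\ref{lem:schreier} with $Y=W_0$, there is an $r$-generated $H^*$ with $H^*W_0^k=HW^k$ and $\pi(H^*)=P$.

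The group $E=H^*\cap W^k$ maps onto $(W/W_0)^k$. Each coordinate projection of $E$ is a normal subgroup of $W$ covering $W/W_0$, and so is $W$. If $H^*$ lay in a subgroup of diagonal type, then two coordinates of $E$ would be related by an automorphism of $W$. Since $W_0$ is characteristic, $E$ could not map onto $(W/W_0)^k$.
\end{proof}

\begin{lemma}
If $P$ is soluble, then $H$ can be chosen to lie in no maximal subgroup of diagonal type.
\end{lemma}

\begin{proof}
Let $e$ be the least order of a normal subgroup of $\Out(T)$ with cyclic quotient. Then $e\le2$ unless $T$ is linear or unitary of dimension $c\ge3$ (when $e\le2c$), orthogonal of even dimension ($e\le24$), or of type $E_6$ ($e\le6$). The list of soluble maximal subgroups of almost simple groups in \cite{LZ} shows that
\[
|K|\ge6\quad\text{and}\quad e\le|K|/3.
\]

Let $\Theta$ be the set of epimorphisms $F_1\to P$ that agree with $\theta$ modulo $K$. We count them by lifting through the chief factors $V$ of $P$ in $K$. At each step there are $|V|^n$ lifts, and those that are not surjective correspond to the complements to $V$. The number of complements is zero or a power of the prime dividing $|V|$, and is less than $|V|^n$ because $d(P)\le n$. So at least $|V|^{n-1}$ lifts are surjective, and $|\Theta|\ge|K|^{n-1}$.

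If the subgroup corresponding to $\theta^*\in\Theta$ lies in a subgroup of diagonal type, with block $B\ni1$, then its action on $D_B\cong T_1$ extends $\theta^*$ to a homomorphism $\tau:F_B\to\Aut(T_1)$. Let $\Theta_B$ be the set of elements of $\Theta$ that have such an extension. Put $m=|B|$. Then $F_B$ is free of rank $s+1$, where $ms=n-1$, and $F_1$ is maximal of index $m$ in $F_B$.

A homomorphism from $F_1$ to a cyclic group has at most $m$ extensions to $F_B$, and $F_B$ is generated by $F_1$ and one further element. So there are at most $me$ possibilities for $\tau$ modulo inner automorphisms. By maximality of $P$, the group $\tau(F_B)\cap T_1$ is $K$ or $T_1$. In the first case $\tau(F_B)$ normalises $K$, which is self-normalising in $T_1$. In the second, $m\ge|T_1:K|$. Hence
\[
|\Theta_B|\le me(\mu|K|)^{s+1},
\]
where $\mu=1$ if $m<|T_1:K|$, and $\mu=m$ otherwise. We claim that
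\begin{equation}\label{eq:count}
\frac{m(k-1)}{3(m-1)}\,\mu^{s+1}<|K|^{(m-1)s-2}.
\end{equation}

Suppose that $\mu=1$, and put $u=(m-1)s$. If $k=2$, then the left side is $2/3$ and $u\ge2$. If $k\ge3$, then $ms\ge5$, so $u\ge3$ and the left side is at most $2(2u-1)/3<6^{u-2}$. Suppose instead that $\mu=m$. Then $m\ge5$ and $|K|\ge\max\{6,60/m\}$, and we may replace $k$ by its upper bound $ms$. For $s=1$ the inequality becomes $m^3/3<|K|^{m-3}$, which is true. Increasing $s$ by one multiplies the left side by at most $3m$, and the right side by at least $6^{m-1}$. This proves \eqref{eq:count}.

It follows that $|\Theta_B|<\frac{m-1}{k-1}|K|^{n-1}$. Distinct minimal blocks containing $1$ have no other common point, so the numbers $m-1$ sum to at most $k-1$. Thus the sets $\Theta_B$ do not cover $\Theta$, and Lemma~\ref{lem:schreier} gives the result.
\end{proof}

\section{Almost simple groups}\label{sec:as}

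The main result of this section is the following. As usual, $O^2(M)$ is the smallest normal subgroup of $M$ whose quotient is a $2$-group.

\begin{theorem}\label{thm:J}
Let $M$ be a core-free maximal subgroup of an almost simple group $G$ with socle $T$, and suppose that $d(M)\ge4$. Then $O^2(M)\ne1$, and there is a $3$-generated subgroup $J$ with $O^2(M)\le J\le M$ and $JT=G$.
\end{theorem}

\subsection{Critical modules}

We first isolate the obstruction to $3$-generation.

\begin{defn}
An irreducible $X$-module $V$ is \emph{critical} if $|Z^1(X,V)|>|V|^3$. For nontrivial $V$, this means that $|H^1(X,V)|>|V|^2$.
\end{defn}

\begin{lemma}\label{lem:crit}
Let $V$ be an irreducible $X$-module.
\begin{enumerate}
\item[(1)] If a subnormal subgroup $S$ of $X$ acts nontrivially on $V$, then $|H^1(X,V)|\le|V|^{d(S)-1}$. In particular, if $V$ is critical, then it is centralised by every $3$-generated subnormal subgroup.
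\item[(2)] If $Y\trianglelefteq X$ centralises $V$, then $H^1(X,V)=H^1(X/Y',V)$, and
\[
|H^1(X,V)|\le|H^1(X/Y,V)|\,|\Hom_X(Y,V)|.
\]
If $Y/Y'$ is generated by $c$ elements as a module, then the last factor is at most $|V|^c$.
\item[(3)] If $X$ is soluble and $V$ is critical, then $V$ occurs at least three times among the complemented factors of a chief series, and at least four times if it is trivial. If $j$ of these factors lie in an abelian normal section, then that section has $V^j$ as a quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $S=X$. Otherwise the normal closure $X_0$ of $S$ is proper and has no nonzero fixed points on $V$, so restriction embeds $H^1(X,V)$ in $H^1(X_0,V)$. By Clifford's theorem, $V$ is a direct sum of irreducible $X_0$-modules, on each of which some conjugate of $S$ acts nontrivially. Now use induction.

(2) A cocycle restricts to an $X$-homomorphism $Y\to V$, so this follows from the inflation--restriction sequence.

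(3) For soluble $X$ it is standard that $|H^1(X,V)|=|\End_X(V)|^\delta$, where $\delta$ counts the complemented factors isomorphic to $V$, and that these factors form the socle of a quotient of $X$. Since $|\End_X(V)|\le|V|$, both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:J}}

Let $R=O^2(M)$. Call $J$ \emph{admissible} if $R\le J\le M$, $JT=G$ and $d(J/R)\le3$. Such subgroups exist, because every subgroup of $\Out(T)$ is $3$-generated. The trivial module of order $2$ is not critical for an admissible $J$, since $O^2(J)=R$. In each case below, $J$ has at most five nonabelian chief factors. So by Lemma~\ref{lem:crown}(2) it suffices to find an admissible $J$ with no critical module.

We work through the possibilities in Theorem~\ref{thm:lmt}, taking the structure of the geometric subgroups from \cite[Chapter 4]{KL}. For classical groups the defining field has order $q=p^f$. Call a group \emph{slim} if it is the direct product of a $2$-group and a cyclic group. Its chief factors are central, and at most one complemented factor has any given odd order.

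For subgroups in $\cC_2$ and $\cC_7$, let $t$ be the number of summands or tensor factors. We always choose $J$ to induce the same permutation group on them as $M$ does. This is possible: if $J$ induces only even permutations and $M$ does not, multiply one generator of $J/R$ by an odd element of $M\cap T$.

\medskip\noindent\textbf{Case 1: $T$ is alternating.}
Here $M=(S^c.(\Out(S)\times\sym_c))\cap G$ for a nonabelian simple group $S$. Let $J$ be admissible. By Lemma~\ref{lem:crit}(1) and (2), a critical module for $J$ is critical for the image of $J$ in $\Out(S)\times(\sym_c/\alt_c')$. In each odd characteristic, the first factor contributes at most two complemented chief factors, at most one of them noncentral, and the second contributes at most one. There is at most one noncentral factor of even order. So there is no critical module, by Lemma~\ref{lem:crit}(3).

\medskip\noindent\textbf{Case 2: four special configurations.}
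We show that $d(M)\le3$ in each of the following situations, so that they do not arise.

(a) $M\in\cC_6$. Then $M$ has an abelian minimal normal subgroup with $2$-generated quotient, by \cite[Section 4.6]{KL}.

(b) $T=\psu_6(2)$ and $M$ is of type $\gu_3(2)\wr\sym_2$. Let $B$ be the product of the two subnormal copies of $\mathrm{SU}_3(2)$. A critical module would be critical for $M/B'$. This group has a normal subgroup $2^4$ with no central chief factor, and the quotient has order dividing $36$. Lemma~\ref{lem:crit}(3) applies.

In the other two, $T=\mathrm{P}\Omega_8^+(q)$, the group $G$ involves triality, and $M\in\cC_2$; see \cite[Table 8.50]{BHR}.

(c) $M$ is of type $\orth_4^+(q)\wr\sym_2$. Then $M$ has a normal central product $B$ of four copies of $\mathrm{SL}_2(q)$, on which it induces $\alt_4$ or $\sym_4$, and $M/B\le2^3.(\sym_4\times C_f)$. The group $2^3$ is the even-weight submodule of the permutation module, and is absent if $q$ is even. The section $B/B'$ is a cyclic module of order $1$, $2^4$ or $3^4$. Again Lemma~\ref{lem:crit}(3) applies to $M/B'$.

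(d) $M$ is of type $\orth_2^\pm(q)\wr\sym_4$. Its normal torus $Y$ is a quotient of the root or weight lattice of type $D_4$, and so is a cyclic $M$-module with no trivial quotient. The group $M/Y$ is an extension of the $2$-generated Weyl group $W(D_4)$ by a subgroup of $\sym_3\times C_f$. Hence $|H^1(M/Y,V)|$ is at most $|V|$ for nontrivial $V$, and at most $|V|^3$ for trivial $V$. Lemma~\ref{lem:crit}(1) and (2) apply.

\medskip\noindent\textbf{Case 3: $M$ is in $\cC_2$ or $\cC_7$, with $t\ge3$.}
Let $I$ be the isometry group of a summand for $\cC_2$, and the projective similarity group of a tensor factor for $\cC_7$. Then $d(I)\le2$, and $E=I/I'$ is cyclic or isomorphic to $2^2$. Put
\[
Y=\{(g_1,\dots,g_t)\in I^t\mid g_1\cdots g_t\in I'\},\qquad S=Y:\alt_t,
\]
and use the same letters for their images modulo scalars. Both are normal in $M$, and $S\le R$ because $S$ is generated by conjugates of $3$-cycles. The group $M/S$ has a cyclic normal subgroup of odd order, coming from $E$, with slim quotient. Moreover $M$, and hence $J$, induces $\sym_t$ when $t=4$ and $E$ is noncyclic, and when $t=3$ and $3$ divides $|E|$.

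Let $V$ be critical for $J$. If $I=\langle g,h\rangle$, then the subgroup of $Y$ supported on two given coordinates is generated by $(g,g^{-1})$, $(h,h^{-1})$ and $([g,h],1)$. These subgroups are normal in $Y$ and generate it, so $Y$ centralises $V$. Also $Y/Y'$ is a quotient of $\{(e_i)\in E^t\mid\prod e_i=1\}$.

Suppose that $\alt_t$ acts nontrivially on $V$. If $t=3$, then $H^1(J/Y,V)=0$ by Lemma~\ref{lem:crit}(1), and $Y/Y'$ has two module generators. So $V$ is not critical. If $t\ge4$, then $|H^1(J/Y,V)|\le|V|$, and we reach the same contradiction once we know that $Y/Y'$ is a cyclic $J$-module. This is clear if $E$ is cyclic, so let $E=\langle e_1,e_2\rangle\cong2^2$. For $t\ge5$, the element $(e_1,e_1e_2,e_2,1,\dots,1)$ is a generator. For $t=4$, the largest semisimple quotient of $Y/Y'$ as an $\alt_4$-module is a quotient of $\mathbb F_4^2$. An odd permutation acts on it semilinearly but not linearly, so it is a cyclic $J$-module, and hence so is $Y/Y'$.

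Thus $S$ centralises $V$, and $V$ is critical for the soluble group $J/S'$. The group $S/S'$ is trivial for $t\ge5$, has order $3$ for $t=4$, and is a quotient of $C_3\times E/E^3$ for $t=3$. So Lemma~\ref{lem:crit}(3) forces $t=3$ and $|V|=3$, with $V$ occurring both in the section $E/E^3$ of $S/S'$ and in the cyclic normal subgroup of $J/S$. But an element inducing a transposition acts on these two factors with opposite signs. So there is no critical module.

\medskip\noindent\textbf{Case 4: the remaining geometric subgroups.}
Now either $q$ is odd, or $M\in\cC_2\cup\cC_7$ with $t=2$. The type of $M$ involves one or two classical groups $I_i$, or three if $T$ is linear and $M$ is of type $P_{a,n-a}$. Let $\Omega_i\le I_i$ be the corresponding group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$, and let $B$ be the product of the $2$-generated groups $O^2(\Omega_i)$. Let $Q$ be the unipotent radical if $M$ is parabolic, and let $Q=1$ otherwise. Then $QB$ is a normal subgroup of $M$ contained in $R$.

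Let $V$ be critical for an admissible $J$. The group $Q$ is generated by cyclic subnormal subgroups, so it centralises $V$. We claim that $\Hom_J(Q,V)=0$. Suppose not, so that $M$ is parabolic and $q$ is odd.

Assume first that $B\ne1$. By \cite{ABS}, the module $Q/Q'$ is a tensor product of natural modules or their duals, a sum of two such products, or a space of symmetric, alternating or Hermitian forms. In each case it is a sum of at most two irreducible $\mathbb F_pB$-modules, each of dimension at least $2$ over its endomorphism field. So it is a cyclic module, and some $O^2(\Omega_i)$ acts nontrivially on $V$. By Lemma~\ref{lem:crit}, both $|\Hom_J(Q,V)|$ and $|H^1(J/Q,V)|$ are at most $|V|$, a contradiction.

If $B=1$, then $M\cap T$ is a Borel subgroup of $\psl_2(q)$, $\psl_3(q)$ or $\psu_3(q)$. Here $M$ is itself admissible, and we take $J=M$. The module $Q/Q'$ is a sum of at most two nontrivial irreducible modules for a maximal torus of $T$. So $H^1(J/Q,V)=0$ and $|\Hom_J(Q,V)|\le|V|^2$, which is again a contradiction.

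This proves the claim. So $V$ is critical for $J/Q$, and hence for $J/QB'$. Now $M/QB'$ has an abelian normal subgroup $U$ of odd order with slim quotient. The group $U$ is made up of $B/B'$ and the odd parts of the determinant groups, and the odd part of the quotient consists of field automorphisms. For an odd prime $\ell$, each $I_i$ contributes at most $1$ to the $\ell$-rank of $U$, except that $\orth_4^+(2)$, $\orth_4^+(3)$ and $\gu_2(2)$ contribute $2$ when $\ell=3$. By Lemma~\ref{lem:crit}(3), $V^3$ is a quotient of $U$. So $V$ has prime order, and one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is of type $P_{a,n-a}$.
\item[(ii)] $M\in\cC_2$, and $I_1\cong I_2$ is one of the three exceptions.
\item[(iii)] $q=3$, and the $I_i$ are $\orth_4^+(3)$ and one of $\gl_2(3)$, $\mathrm{Sp}_2(3)$, $\orth_3(3)$.
\end{enumerate}

In (i) and (ii), some element of $J$ interchanges two of the $I_i$. Its eigenvalues on their joint contribution to $U$ occur in opposite pairs. As $U$ has rank at most $4$, it has no quotient $V^3$.

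In (iii), $U\cong3^3$, the quotient of $M/QB'$ by $U$ is a $2$-group, and $G/T\le D_8$ is $2$-generated. We now choose $J$ more carefully. If some element of $M$ is not a scalar on $U$, we take it as one of the three generators of $J/R$, and then $U$ has no quotient $V^3$. Otherwise we use the fact that $M\cap T$ acts nontrivially on $U$: in each case it contains an element inducing a diagonal automorphism on one of the factors $\psl_2(3)$. Hence $C_M(U)T=G$, and we take $J\le C_M(U)$. Then $V$ is trivial and occurs only three times, so it is not critical.

\medskip
Finally, $R\ne1$ in Cases 1 and 3. In Case 4, $M$ can be a $2$-group only if $T=\psl_2(q)$ and $M\cap T$ is dihedral. Then $M$ has a cyclic normal subgroup with $2$-generated quotient, contrary to $d(M)\ge4$. This completes the proof. \hfill$\Box$

\medskip
The last choice of $J$ is needed. The parabolic subgroup $3^{1+8}{:}2(\alt_4\times\alt_4\times\alt_4).2$ of $\mathrm{P}\Omega_8^+(3)$ maps onto the generalised dihedral group $3^3{:}2$, so it is not $3$-generated. This example does not appear in \cite[Table 1]{LMT}.

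\subsection{Saturation}

We can now apply Lemma~\ref{lem:isolate}.

\begin{cor}\label{cor:as}
If $G$ is almost simple and $r\ge3$, then every core-free maximal subgroup of $G$ is $r$-saturated.
\end{cor}

\begin{proof}
Suppose not, and choose a counterexample $M$ with $|O^2(M)|$ as large as possible. By Lemma~\ref{lem:isolate} with $H=M$, we have $d(M)\ge4$. Let $J$ be as in Theorem~\ref{thm:J}, and let $L\ne M$ be a maximal subgroup containing $J$. Then $L$ is core-free, and $O^2(L)\ge O^2(J)=O^2(M)$. Equality would give $L\le N_G(O^2(M))=M$. So $|O^2(L)|>|O^2(M)|$, and $L$ is $r$-saturated. Also $L\cap M$ is a proper subgroup of $M$ containing $O^2(M)$, so it is not self-normalising in $M$. By Lemma~\ref{lem:isolate}, $M$ is $r$-saturated, a contradiction.
\end{proof}

\section{The value of $\psi(G)$}\label{sec:psi}

\subsection{Bounds on $\psi(G)$}

Theorem~\ref{thm:prim}, Lemma~\ref{lem:isolate} and Corollary~\ref{cor:as} together give the following.

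\begin{prop}\label{prop:all}
Let $G$ be a primitive group with minimal normal subgroup $N$, and let $r\ge\max\{3,d(G/N)\}$. Then the point stabilisers of $G$ are $r$-saturated.
\end{prop}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item[(1)] $\psi(G)\le\max\{d(G)+1,4\}$.
\item[(2)] If $d(G)\ne2$, then $\psi(G)\in\{d(G),d(G)+1\}$.
\item[(3)] If $d(G)=2$ and $\psi(G)=4$, then $G$ has a quotient whose socle is a minimal normal subgroup $T^k$, with $T$ nonabelian simple and $k\le4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $r=\max\{d(G),3\}$ and suppose that $x\equiv_\rem^{(r+1)}y$. Let $M$ be a maximal subgroup of $G$, with core $C$. By Lemma~\ref{lem:quot}, the images of $x$ and $y$ in $G/C$ are still equivalent. By Proposition~\ref{prop:all}, $x\in M$ if and only if $y\in M$. Hence $x\equiv_\rem y$.

(2) The lower bound and the cyclic case are in \cite[Lemma 2.6 and Corollary 2.12]{CLR}. The rest follows from (1).

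(3) If $G$ has no such quotient, then Theorem~\ref{thm:prim} applies with $r=2$ to every primitive quotient of $G$. The argument for (1) then gives $\psi(G)\le3$.
\end{proof}

Both values in (2) occur for every $d\ge3$, as $C_2^d$ and $C_2^d\times C_3$ show. Since almost simple groups are $3$-generated, (1) gives $\psi(G)\le4$ for all of them.

\subsection{Groups with $\psi(G)=d(G)$}

Following \cite{CLR}, we call $G$ \emph{efficiently generated} if $d_{\{x\}}(G)<d(G)$ for all $x\notin\frat(G)$. In the next theorem, the equivalence of (2) and (3) is essentially contained in \cite{AL}, and we include the short argument. The new assertion is that they imply (1).

\begin{theorem}\label{thm:exact}
Let $G$ be a finite group with $d=d(G)\ge4$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\psi(G)=d$.
\item[(2)] $G$ is efficiently generated.
\item[(3)] $d(G/N)<d$ for every normal subgroup $N\not\le\frat(G)$.
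\end{enumerate}
If they fail, then $\psi(G)=d+1$.
\end{theorem}

\begin{proof}
That (1) implies (2) is \cite[Lemma 2.16]{CLR}. If $d(G/N)=d$, then $d_{\{x\}}(G)=d$ for all $x\in N$, so (2) implies (3).

Assume (3). To prove (2), we may suppose that $\frat(G)=1$. By \cite[Theorem 1.4]{DVL}, $G$ is a crown-based power $L_\delta$ of a monolithic primitive group $L$. If the socle of $L$ is nonabelian, then $\delta\ge2$ by \cite{LM}. So every minimal normal subgroup of $G$ has a complement that is maximal in $G$. The intersection of all these complements is normal and contains no minimal normal subgroup, so it is trivial. Each of them is $(d-1)$-generated by (3), and each $x\ne1$ lies outside one of them. Hence $d_{\{x\}}(G)<d$.

Finally assume (2) and (3), and let $x\equiv_\rem^{(d)}y$. By (2), $\frat(G)$ is the set of elements that lie in no generating $d$-tuple. So either both $x$ and $y$ lie in $\frat(G)$, and $x\equiv_\rem y$, or neither does. In the second case Lemma~\ref{lem:quot} applies with $r=d-1\ge3$. Let $M$ be a maximal subgroup with core $C$, and let $N/C$ be minimal normal in $G/C$. Then $d(G/N)\le r$ by (3), so Proposition~\ref{prop:all} shows that $x\in M$ if and only if $y\in M$. This proves (1). The last claim follows from Theorem~\ref{thm:main}.
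\end{proof}

The same proof works for $d=3$, provided that $G$ has no quotient of the kind in Theorem~\ref{thm:main}(3). For $d=2$, conditions (2) and (3) are equivalent by the theorem of Burness, Guralnick and Harper \cite{BGH}. Whether they then imply (1) is in essence \cite[Conjecture 4.7]{CLR}, which we have not settled.

Theorem~\ref{thm:J} has no analogue with two generators, as the group $3^3{:}2$ above shows. A positive answer to the following would complete the solution of \cite[Problem 2.7]{CLR}, and would extend Theorem~\ref{thm:exact} to $d=3$.

\begin{prob}
Let $G$ be a $2$-generated primitive group whose socle is a minimal normal subgroup $T^k$, with $T$ nonabelian simple and $k\le4$. Are the point stabilisers of $G$ always $2$-saturated?
\end{prob}

\end{document}
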